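\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\dx{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\floor[1]{\lfloor #1\rfloor}
\newcommand\ceil[1]{\lceil #1\rceil}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\pfcase[2]{\par\smallskip\noindent\emph{Case #1: #2}\ }

\begin{document}
\title{On the logarithmic derivative of the susceptibility:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janson and Warnke proved that the logarithmic derivative of the susceptibility of
the Erd\H{o}s--R\'enyi random graph $G_{n,p}$ has a maximum of order $n^{4/3}$,
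and that this maximum is attained at $p=1/n+O(n^{-4/3})$.
We give a short proof from first principles. It compares $G_{n,p}$ with a random
graph on fewer vertices, and it needs no earlier result on the phase transition.
We also shorten the proof of their second theorem, which shows that the maximizer
is neither $1/n$ nor $1/(n-1)$, replacing its computer calculation by two
$3\times3$ determinants.
\end{abstract}

\section{Introduction}
The phase transition of the random graph $G_{n,p}$ was discovered by Erd\H{o}s and
R\'enyi~\cite{ER}. Through the work of Bollob\'as~\cite{Bol84},
{\L}uczak~\cite{Luc} and Aldous~\cite{Ald}, it is known to take place in the
critical window $p=1/n+O(n^{-4/3})$. For percolation on a general finite
transitive graph, it is less clear how such a window should be located.

One approach uses the \emph{susceptibility} $\chi(p)$, the expected size of the
component of a fixed vertex. Borgs, Chayes, van der Hofstad, Slade and
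Spencer~\cite{BCHSS} take the critical probability of an $n$-vertex graph to be
the point where $\chi(p)$ reaches a constant multiple of $n^{1/3}$.
Nachmias and Peres~\cite{NP} proposed instead to maximize
$\frac{\dx}{\dx p}\log\chi(p)$, which has the advantage that no exponent must be
known in advance. Janson and Warnke~\cite{JW} showed that this proposal finds both
the position and the width of the window for $G_{n,p}$.

\subsection{Main results}
Our main purpose is to give a simple proof of the following theorem.
Here $\chi_n(p)$ denotes the susceptibility of $G_{n,p}$.

\begin{theorem}[Location and size of the maximum; {\cite[Theorem~1.1]{JW}}]
\label{thm:main}
As $n\to\infty$,
\[
\max_{p\in(0,1)}\frac{\dx}{\dx p}\log\chi_n(p)=\Theta(n^{4/3}),
\]
and every maximizer satisfies $|p-1/n|=O(n^{-4/3})$.
\end{theorem}

The proof occupies Section~\ref{sec:max} and is self-contained. Its estimates also
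lead to a shorter proof of the second result of~\cite{JW}, which describes the
inside of the window.

\begin{theorem}[Limit in the window; {\cite[Theorem~1.2]{JW}}]\label{thm:window}
Let $f:\RR\to(0,\infty)$ be the infinitely differentiable function defined
in~\eqref{def:f}. If $\gl\in\RR$ and $p=1/n+(\gl+o(1))n^{-4/3}$, then
\begin{equation}\label{eq:limits}
n^{-1/3}\chi_n(p)\to f(\gl)
\qquad\text{and}\qquad
n^{-4/3}\frac{\dx}{\dx p}\log\chi_n(p)\to(\log f)'(\gl)>0 .
\end{equation}
For $p=1/n+\gl n^{-4/3}$, both limits are uniform on compact sets of $\gl$.
Moreover, $(\log f)''(0)>0$.
\end{theorem}

In particular, $(\log f)'(\gl)>(\log f)'(0)$ for small $\gl>0$. For large $n$, the
maximizers therefore lie at distance $\Theta(n^{-4/3})$ from $1/n$ and
from $1/(n-1)$.

The idea behind Theorem~\ref{thm:main} is as follows. Up to a factor $1-p$, the
derivative $\chi_n'$ is the expected product of the size $K$ of one component and
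the total susceptibility of the rest of the graph. If $K$ is large, then the rest
is subcritical. If $K$ is small, then we bound the susceptibility of the rest
by $\chi_n$ itself, and this factor \emph{cancels} in $\chi_n'/\chi_n$.
So we never need to know how large $\chi_n$ is in the supercritical phase.
What remains is a truncated mean of $K$, which we estimate by deleting some
vertices. The same estimate gives the lower bound on the maximum.

\subsection{Remarks on earlier work}
The proof of Theorem~\ref{thm:main} in~\cite{JW} is the only earlier one that we
know of. Its upper bound treats five ranges of $p$. It uses an exponential tail
bound for the largest component, Harris's inequality, the tree--graph
inequalities, the threshold for $2$-edge-connectivity, and a supercritical bound
on $\chi_n$ that is derived from an intrinsic one-arm estimate. Its lower bound
uses Aldous's limit theorem~\cite{Ald}. Section~\ref{sec:max} needs none of these.

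We do share the starting point of~\cite{JW}, namely the Margulis--Russo formula
followed by conditioning on a component, in the spirit of Aizenman and
Newman~\cite{AN}. We also use, as~\cite{JW} does, the classical principle that
removing a large component leaves a subcritical graph.
The change of measure~\eqref{eq:ratio} is due to R\'ath~\cite[Lemma~2.1]{Rath},
who applied it to the subcritical susceptibility and to the central limit theorem
for the giant component. Lemmas~\ref{lem:min} and~\ref{lem:small} use his method.
The first of them is a standard bound, usually obtained from branching processes.
Our contribution is to combine the splitting~\eqref{eq:split} with
Lemma~\ref{lem:small}, which is uniform over the whole supercritical range.

For Theorem~\ref{thm:window} we rely, as~\cite{JW} does, on the work of Janson and
Spencer~\cite{JS}, but we avoid distributional limits and uniform integrability of
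higher moments. The inequality $(\log f)''(0)\neq0$ is verified in~\cite{JW} by
summing truncated series with Maple. The argument in Section~\ref{sec:zero} can be
checked by hand, and appears to be new.

\subsection{Some notation}
We write $C(v)$ for the component of the vertex $v$, and set
\[
K:=|C(1)|,\qquad q:=1-p,\qquad d:=(n-1)p .
\]
The symbols $\Pr_m$ and $\E_m$ refer to $G_{m,p}$, with the same $p$ for all $m$.
Thus $\chi_m=\chi_m(p)=\E_mK$, and we put $\chi_0:=0$. Note that $K$ is
stochastically increasing in $m$ and in $p$. Finally, $\E[X;\mathcal A]$ is the
expectation of $X$ times the indicator of the event $\mathcal A$.

\section{The maximum of the logarithmic derivative}\label{sec:max}
We derive Theorem~\ref{thm:main} from the following two bounds.

\begin{theorem}[Upper and lower bounds]\label{thm:bounds}
There is a constant $A$ such that, for all $n\ge1000$ and $p\in(0,1)$,
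\begin{equation}\label{eq:upper}
\frac{\chi_n'(p)}{\chi_n(p)}\le An\min\Bigl\{n^{1/3},\;1+\frac1{|d-1|}\Bigr\}.
\end{equation}
Furthermore, for every $n\ge1000$ there is $p\in(0,1)$ with
\begin{equation}\label{eq:lower}
\frac{\chi_n'(p)}{\chi_n(p)}\ge\frac{n^{4/3}}{16}.
\end{equation}
\end{theorem}

Indeed, $\chi_n$ is a polynomial that is at least $1$ on $[0,1]$, so
$\chi_n'/\chi_n$ has a maximum on $[0,1]$. By
\eqref{eq:upper}--\eqref{eq:lower}, this maximum is $\Theta(n^{4/3})$, and every
maximizer satisfies $1+|d-1|^{-1}\ge n^{1/3}/(16A)$. For large $n$ this forces
$|d-1|=O(n^{-1/3})$. Hence the maximizer lies in $(0,1)$ and satisfies
$|p-1/n|=O(n^{-4/3})$, which is Theorem~\ref{thm:main}.

We now prove Theorem~\ref{thm:bounds}, assuming $n\ge1000$ and $0<p<1$ throughout.
The expected number of paths of length $\ell$ that start at vertex $1$ in
$G_{r,p}$ is at most $((r-1)p)^\ell$. Summing over $\ell$ gives
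\begin{equation}\label{eq:sub}
\chi_r\le 1/x\qquad\text{if $x>0$ and $(r-1)p\le1-x$.}
\end{equation}
The next lemma isolates the cancellation mentioned in the introduction.

\begin{lemma}\label{lem:split}
We have
\begin{equation}\label{eq:russo}
q\chi_n'=\E_n\bigl[K(n-K)\chi_{n-K}\bigr].
\end{equation}
Consequently, for every integer $1\le r\le n$,
\begin{equation}\label{eq:split}
q\,\frac{\chi_n'}{\chi_n}\le n\bigl(\chi_r+\E_n[K;\,K<n-r]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_{n,p}$. Differentiating with respect to each edge probability (the
Margulis--Russo formula) gives $\chi_n'=\sum_e\E_n[K(G+e)-K(G-e)]$. The difference
inside the expectation is independent of the status of $e$, so
\[
q\chi_n'=\E_n\sum_{e\notin G}\bigl(K(G+e)-K(G)\bigr)
=\E_n\Bigl[K\sum_{w\notin C(1)}|C(w)|\Bigr].
\]
Given $C(1)$, the remaining graph is distributed as $G_{n-K,p}$, which
proves~\eqref{eq:russo}. Now $(n-K)\chi_{n-K}$ is at most $n\chi_r$ when
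$K\ge n-r$, and is always at most $n\chi_n$. Hence
$q\chi_n'\le n\chi_r\chi_n+n\chi_n\E_n[K;\,K<n-r]$.
\end{proof}

\subsection{Deleting vertices}
By choosing the vertex set of $C(1)$, we see that
\[
\Pr_n(K=k)=\binom{n-1}{k-1}\,\Pr(G_{k,p}\text{ is connected})\,q^{k(n-k)} .
\]
The middle factor does not depend on $n$. Thus, for $m=n-j\ge1$ with $j\ge0$, and
for $1\le k\le n$,
\begin{equation}\label{eq:ratio}
\Pr_m(K=k)=R_j(k)\,\Pr_n(K=k),\qquad\text{where}\quad
R_j(k):=q^{-jk}\binom{m-1}{k-1}\Big/\binom{n-1}{k-1}.
\end{equation}
We use this identity twice, bounding $R_j$ first from above and then from below.

\begin{lemma}\label{lem:min}
Let $x\ge n^{-1/3}$. If $d\le1+10x$ or $x\ge1/25$, then
$\E_n\min\{K,x^{-2}\}\le50/x$.
\end{lemma}

\begin{proof}
The claim is trivial for $x\ge1/25$, so assume that $x<1/25$ and $d\le1+10x$.
Set $j:=\ceil{24xn}$ and $y:=j/n$, so that $24x\le y\le25x<1$. Since
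$-n\log q\le np/q\le d+4/n\le1+11x$, the number $z:=q^{-j}(1-y)$ satisfies
\[
\log z\le y(1+11x)-y-y^2/2\le-xy\le-x^2 .
\]
The ratio of binomial coefficients in~\eqref{eq:ratio} is at most
$(m/n)^{k-1}=(1-y)^{k-1}$. Hence $(1-y)R_j(k)\le z^k\le e^{-x^2k}$.
Summing~\eqref{eq:ratio} over $k$ gives $\E_nR_j(K)=1$, and therefore
\[
\E_n\bigl[1-e^{-x^2K}\bigr]\le y\le25x .
\]
The lemma follows because $\min\{t,1\}\le2(1-e^{-t})$ for $t\ge0$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $0<x\le1/10$ and $d\ge1+10x$. Set $r:=\floor{(1-x)/p}+1$ and
$m:=n-\ceil{x/p}$. Then
\begin{equation}\label{eq:small}
\Pr_n(K=k)\le e^{-x-x^2(k-1)}\,\Pr_m(K=k)\qquad\text{for all }1\le k<n-r .
\end{equation}
\end{lemma}

\begin{proof}
Write $j:=\ceil{x/p}$ and $s:=k-1$. From $j<x/p+1$ and $r>(1-x)/p$ we obtain
\[
mp\ge d-x\ge1+9x\qquad\text{and}\qquad(m-s)p\ge(r+2-j)p\ge1-2x .
\]
Since $1/t$ is convex, the trapezoid rule gives
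\[
-\log\Bigl(1-\frac sm\Bigr)=\int_{m-s}^m\frac{\dx t}{t}
\le\frac{sp}2\Bigl(\frac1{1+9x}+\frac1{1-2x}\Bigr)\le(1-x)sp .
\]
(By convexity, the last inequality need only be checked at $x=0$ and $x=1/10$.)
Using $q^{-1}\ge e^p$ and $jp\ge x$, we conclude that
\[
R_j(k)=q^{-jk}\prod_{i=m}^{n-1}\Bigl(1-\frac si\Bigr)
\ge e^{jp(s+1)}\Bigl(1-\frac sm\Bigr)^j\ge e^{jp(1+xs)}\ge e^{x+x^2s}. \qedhere
\]
\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of~\eqref{eq:upper}]
Suppose first that $p>1/2$. Two vertices in different components are non-adjacent
and have no common neighbour, so $\Pr_n(K<n)\le nq(1-p^2)^{n-2}$. Then
\eqref{eq:russo} gives $\chi_n'\le n^4(3/4)^{n-2}\le1$, which suffices.

Now let $p\le1/2$, and let $x$ be the point of the interval $[n^{-1/3},1/10]$ that
is nearest to $|d-1|/10$. It is enough to show that $\chi_n'/\chi_n=O(n/x)$.
We apply~\eqref{eq:split} with
\[
r:=\min\bigl\{n,\;\floor{(1-x)/p}+1\bigr\}.
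\]
By~\eqref{eq:sub} we have $\chi_r\le1/x$, so it remains to prove that
$T:=\E_n[K;\,K<n-r]=O(1/x)$. Note that Lemma~\ref{lem:min} applies, because
$x=1/10$ or $|d-1|\le10x$.

\pfcase{1}{$d\le1-x$.}
Here $r=n$, and so $T=0$.

\pfcase{2}{$1-x<d<1+10x$.}
Now $|d-1|<10x$, which forces $x=n^{-1/3}$. Since
$r>(n-1)(1-x)/d\ge(n-1)(1-11x)$, we have $n-r\le12xn=12x^{-2}$. Hence
$T\le12\,\E_n\min\{K,x^{-2}\}\le600/x$.

\pfcase{3}{$d\ge1+10x$.}
By Lemma~\ref{lem:small}, monotonicity in the number of vertices, and
Lemma~\ref{lem:min},
\[
T\le\E_m\bigl[Ke^{-x^2K}\bigr]\le\E_m\min\{K,x^{-2}\}
\le\E_n\min\{K,x^{-2}\}\le50/x . \qedhere
\]
\end{proof}

\begin{remark}
When $np\to\infty$, the auxiliary bound $O(1/p)$ of~\cite[Theorem~2.1]{JW} is
sharper than the $O(n)$ given by~\eqref{eq:upper}. This plays no role in
Theorems~\ref{thm:main} and~\ref{thm:window}.
\end{remark}

\subsection{Lower bound}
\begin{proof}[Proof of~\eqref{eq:lower}]
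Set $x:=n^{-1/3}$, $p_-:=(1-x)/(n-1)$ and $p_+:=(1+10x)/(n-1)$.
By~\eqref{eq:sub} we have $\chi_n(p_-)\le1/x$.
At $p=p_+$, summing~\eqref{eq:small} over $k$ gives $\Pr_n(K<n-r)\le e^{-x}$,
where
\[
n-r\ge(n-1)\Bigl(1-\frac{1-x}{1+10x}\Bigr)\ge5xn .
\]
Therefore $\chi_n(p_+)\ge5xn(1-e^{-x})\ge2x^2n=2/x$. So $\log\chi_n$ increases by
at least $\log2$ on the interval $[p_-,p_+]$, whose length is $11x/(n-1)$.
By the mean value theorem, its derivative is somewhere at least
$(n-1)n^{1/3}(\log2)/11\ge n^{4/3}/16$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Limits inside the critical window}\label{sec:window}
We turn to Theorem~\ref{thm:window}, and begin with the published facts that we
need. Let $N(k,\ell)$ be the number of connected graphs with vertex set
$\{1,\dots,k\}$ and $k-1+\ell$ edges. Wright~\cite{Wright} and
Bollob\'as~\cite[Theorem~5.20]{Bol} showed, respectively, that there are constants
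$w_\ell$ and $B$ with
\begin{equation}\label{eq:wright}
\frac{N(k,\ell)}{k^{k-2+3\ell/2}}\to w_\ell\quad(k\to\infty),
\qquad\quad
\frac{N(k,\ell)}{k^{k-2+3\ell/2}}\le(B/\ell)^{\ell/2}\quad(k,\ell\ge1).
\end{equation}
Put $\Psi(t):=\sum_{\ell\ge0}w_\ell t^\ell$ and
$F(u,\gl):=u^3/6-\gl u^2/2+\gl^2u/2$. As in~\cite{JS,JW}, define
\begin{equation}\label{def:f}
\Lambda^{(\gl)}(u):=(2\pi)^{-1/2}u^{-5/2}\Psi(u^{3/2})e^{-F(u,\gl)},
\qquad
f(\gl):=\int_0^\infty u^2\Lambda^{(\gl)}(u)\,\dx u .
\end{equation}
It is known that $\Psi(t)\sim\frac12t^2e^{t^2/24}$ as $t\to\infty$,
see~\cite[Section~3]{JS}. Thus $\Lambda^{(0)}(u)$ is $O(e^{-u^3/9})$ as
$u\to\infty$, and it is $O(u^{-5/2})$ as $u\to0$. Since
\begin{equation}\label{eq:tilt}
\Lambda^{(\gl)}(u)=e^{\gl u^2/2-\gl^2u/2}\Lambda^{(0)}(u),
\end{equation}
the function $f$ is finite, positive and infinitely differentiable, and we may
expand in powers of $\gl$ under the integral sign. The same applies to the
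following identity of Janson and Spencer~\cite[Section~4]{JS} (Remark~4.4 in the
arXiv version):
\begin{equation}\label{eq:JS}
\int_0^\infty u\bigl(\Lambda^{(\gl)}(u)-\Lambda^{(0)}(u)\bigr)\,\dx u=\gl
\qquad(\gl\in\RR).
\end{equation}
Finally, we use the simplest tree--graph inequality of Aizenman and
Newman~\cite{AN}, namely $\E_nK^2\le\chi_n^3$.

\subsection{Convergence of the susceptibility and its derivative}
In this subsection $p=1/n+(\gl+o(1))n^{-4/3}$. We have $\chi_n\le n^{1/3}$ when
$d\le1-n^{-1/3}$ by~\eqref{eq:sub}. Integrating~\eqref{eq:upper} from that point
therefore gives
\begin{equation}\label{eq:apriori}
\chi_n(p)=O(n^{1/3}).
\end{equation}

\begin{lemma}\label{lem:test}
Let $h_n:\{1,\dots,n\}\to\RR$ be uniformly bounded, and let $h$ be continuous
on $(0,\infty)$. Suppose that $h_n(k)\to h(u)$ whenever $k=k(n)$ satisfies
$k/n^{2/3}\to u\in(0,\infty)$. Then
\[
n^{-1/3}\,\E_n\bigl[Kh_n(K)\bigr]\to\int_0^\infty u^2\Lambda^{(\gl)}(u)h(u)\,\dx u .
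\]
\end{lemma}

\begin{proof}
We first recall a standard calculation, cf.~\cite[Sections~3--4]{JS}. Suppose that
$k/n^{2/3}\to u\in(0,\infty)$, and write $np=1+\eps$. Counting connected graphs by
their number of edges gives
\[
\Pr_n(K=k)=\frac{k^{k-1}}{k!}
\biggl[(np)^{k-1}q^{kn-k^2/2-3k/2+1}\prod_{i<k}\Bigl(1-\frac in\Bigr)\biggr]
\sum_{\ell\ge0}\frac{N(k,\ell)}{k^{k-2}}\Bigl(\frac pq\Bigr)^\ell .
\]
The first factor is asymptotic to $(2\pi)^{-1/2}k^{-3/2}e^k$. The sum tends to
$\Psi(u^{3/2})$ by~\eqref{eq:wright} and dominated convergence. The logarithm of
the square bracket is
\[
k\eps-\frac{k\eps^2}2-(1+\eps)\Bigl(k-\frac{k^2}{2n}\Bigr)
-\frac{k^2}{2n}-\frac{k^3}{6n^2}+o(1)=-k-F(u,\gl)+o(1).
\]
Hence $n\Pr_n(K=k)\to u\Lambda^{(\gl)}(u)$. For fixed $\delta\in(0,1)$, the
contribution of $\delta\le K/n^{2/3}\le1/\delta$ is thus a Riemann sum, and it
converges to the integral over $[\delta,1/\delta]$.

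For the two remaining ranges, let $\delta$ be small and $n$ large.
Lemma~\ref{lem:min} with $x=\delta^{-1/2}n^{-1/3}$ gives
$\E_n[K;\,K<\delta n^{2/3}]\le50\delta^{1/2}n^{1/3}$. The tree--graph inequality
and~\eqref{eq:apriori} give
$\E_n[K;\,K>n^{2/3}/\delta]\le\delta n^{-2/3}\chi_n^3=O(\delta n^{1/3})$.
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:limits} and of its uniformity]
Taking $h_n=1$ gives $n^{-1/3}\chi_n(p)\to f(\gl)$. This holds for every choice of
the $o(1)$ term in $p$, and $f$ is continuous. Hence the functions
$\varphi_n(\gl):=n^{-1/3}\chi_n(1/n+\gl n^{-4/3})$ converge to $f$ uniformly on
compact sets. In particular, $f$ is non-decreasing.

Next take $h_n(k):=n^{-4/3}(n-k)\chi_{n-k}(p)$, which is uniformly bounded
by~\eqref{eq:apriori}. If $k/n^{2/3}\to u$, then
$(n-k)p=1+(\gl-u+o(1))(n-k)^{-1/3}$, so $h_n(k)\to f(\gl-u)$ by the previous
paragraph. Now~\eqref{eq:russo} and Lemma~\ref{lem:test} yield
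\[
n^{-5/3}\chi_n'(p)\to g(\gl):=\int_0^\infty u^2\Lambda^{(\gl)}(u)f(\gl-u)\,\dx u>0 .
\]
The function $g$ is continuous by dominated convergence. As before, it follows
that $\varphi_n'\to g$ uniformly on compact sets. Therefore $g=f'$, and dividing
the two limits completes the proof.
\end{proof}

\subsection{The second derivative at $\gl=0$}\label{sec:zero}
Only the last assertion of Theorem~\ref{thm:window} remains.

\begin{lemma}
We have $(\log f)''(0)>0$.
\end{lemma}

\begin{proof}
Let $f_k:=\int_0^\infty u^k\Lambda^{(0)}(u)\,\dx u$ for $k\ge2$, and abbreviate
$a:=f_2$, $b:=f_4$ and $c:=f_6$. We have
\[
e^{\gl u^2/2-\gl^2u/2}=1+\gl\frac{u^2}2+\gl^2\Bigl(\frac{u^4}8-\frac u2\Bigr)
+\gl^3\Bigl(\frac{u^6}{48}-\frac{u^3}4\Bigr)
+\gl^4\Bigl(\frac{u^8}{384}-\frac{u^5}{16}+\frac{u^2}8\Bigr)+\cdots .
\]
In view of~\eqref{eq:tilt}, comparing coefficients in~\eqref{eq:JS} gives
\[
f_3=2,\qquad f_5=4a,\qquad f_7=12b,\qquad f_9=24c-96 .
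\]
The same expansion in~\eqref{def:f} gives $f(0)=a$, $f'(0)=b/2$ and
$f''(0)=c/4-2$. Hence
\[
(\log f)''(0)=\frac{\Delta-8}{4a},\qquad\text{where }\Delta:=c-\frac{b^2}a .
\]

Consider the Gram matrix of $1,u,u^3$ with respect to
$u^3\Lambda^{(0)}(u)\,\dx u$, and that of $1,u,u^2$ with respect to
$u^2\Lambda^{(0)}(u)\,\dx u$. Both determinants are non-negative:
\begin{align}
0&\le\det\begin{pmatrix}2&b&c\\ b&4a&12b\\ c&12b&24c-96\end{pmatrix}
=4a\bigl(48(\Delta-4)-c^2\bigr),\label{eq:gram1}\\
0&\le\det\begin{pmatrix}a&2&b\\ 2&b&4a\\ b&4a&c\end{pmatrix}
=(ab-4)\Delta-\frac{(4a^2-2b)^2}{a}.\label{eq:gram2}
\end{align}
Suppose that $\Delta\le8$. Then~\eqref{eq:gram1} gives $c^2\le192$, so $c<14$.
Since $c-c^2/48$ is increasing for $c\le24$, it also gives
\[
b^2/a=c-\Delta\le c-4-c^2/48<6 .
\]
On the other hand, $ab\ge f_3^2=4$ by the Cauchy--Schwarz inequality, so
\eqref{eq:gram2} implies $(4a^2-2b)^2\le8a(ab-4)$. This rearranges to
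$(4a^2-3b)^2\le5b^2-32a$. Thus $b^2/a\ge32/5>6$, a contradiction.
\end{proof}

\end{document}
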